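# PREHOMOGENEOUS VECTOR SPACES OF TYPE G₂ AND QUATERNION ORDERS

Claude

*Autonomous unpublished manuscript*

**Introduction**

We fix a Dedekind domain $R$ with field of fractions $k$. The characteristic is arbitrary, and $R=k$ is allowed. A ring written as a subscript denotes extension of scalars. We begin with the algebras that will parametrize our orbits.

**Definition (0.1)** *Consider a unital algebra over a commutative ring $S$, projective of finite constant rank, with a quadratic form $N$ such that $N(1)=1$. Put $N(a,b)=N(a+b)-N(a)-N(b)$, $T(a)=N(a,1)$ and $\bar a=T(a)-a$.*

*(1) It is an octonion algebra if it has rank eight, $N(ab)=N(a)N(b)$, and $N(\ ,\ )$ is unimodular.*

*(2) It is a conic algebra if it is associative, $a\mapsto\bar a$ is an anti-automorphism, and $a\bar a=N(a)$.*

*(3) A linear form $\lambda$ is a Frobenius form if $(a,b)\mapsto\lambda(ab)$ is unimodular. A conic algebra is Gorenstein if it has a Frobenius form modulo every maximal ideal of $S$. It is admissible if it has rank at most three, or has rank four and is Gorenstein.*

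Homomorphisms are required to preserve $1$ and $N$. An embedding is *optimal* if it is injective modulo every maximal ideal, so that its image is a direct summand. We write $\mathrm{Emb}(A,C)$ for the set of optimal embeddings of $A$ in $C$.

Let $C$ be an octonion algebra over $R$, and put $\Gamma=\mathrm{Aut}(C)$ and $W=C/R$. We study the following integral forms of two prehomogeneous vector spaces:

(1) $G_R=\Gamma\times\mathrm{GL}(1)_R$, $V_R=W$,

(2) $G_R=\Gamma\times\mathrm{GL}(2)_R$, $V_R=W\otimes R^2$.

Yukie [16] determined the semi-stable orbits when $R$ is a field of characteristic zero and $C$ is split. (In case (2) his group has an extra factor $\mathrm{GL}(1)$, which does not change the orbits.) Over fields the subject is now well understood. Jacobson's conjugacy theorem for composition subalgebras [9] was extended to inseparable subfields by Garibaldi and Petersson [5], and Knarr and Stroppel [10] classified all subalgebras. Lopatin and Zubkov [12] listed the orbits of pairs of octonions over algebraically closed fields. The closest integral result we know is that of Elkies and Gross [3]. They showed by an adelic argument that a *maximal* definite quaternion order of discriminant $D$ has $504\prod_{p\mid D}(p^2-1)$ embeddings in Coxeter's integral octonions.

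We determine all the orbits, semi-stable or not, over every Dedekind domain.

**Definition (0.2)** *$\mathfrak O_n$ is the set of isomorphism classes of pairs $(A,L)$, where $A$ is an admissible $R$-algebra and $L\subset A/R$ is a submodule generated by $n$ elements whose inverse image in $A$ generates the $k$-algebra $A_k$.*

In §1 we prove a Skolem–Noether theorem for all conic subalgebras of rank at most four over an arbitrary local ring. In §2 we pass to Dedekind domains. In §3 we define a map $\alpha_V:G_R\backslash V_R\to\mathfrak O_n$ for case $(n)$, and in §4 we compute its non-trivial fibers. The results are as follows.

**Theorem (0.3)** *Suppose that $C$ is split.*

*(1) For case (1), $\alpha_V:G_R\backslash V_R\to\mathfrak O_1$ is a bijection.*

*(2) For case (2), $\alpha_V:G_R\backslash V_R\to\mathfrak O_2$ is surjective. The fiber over $(A,L)$ is a single orbit unless $A_k$ is a division algebra of dimension four. If $B=A_k$ is a quaternion algebra, the fiber is the quotient of*
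$$B^1\backslash\widehat B^1/U,\qquad U=\{u\in\widehat B^1\mid (u-1)\widehat A^{\#}\subset\widehat A\},$$
*by the action of $\mathrm{Aut}(A,L)$ given in Theorem (4.2).*

Here $B^1$ is the group of elements of norm one, a hat denotes the finite adelic completion, and $A^\#$ is the dual lattice of $A$.

**Theorem (0.4)** *Let $R=\mathbb Z$, and let $A$ be any order of reduced discriminant $D$ in a quaternion algebra over $\mathbb Q$. Let $C$ be split or, if $A$ is definite, either split or Coxeter's order. Then*
$$\#\,\Gamma\backslash\mathrm{Emb}(A,C)=\begin{cases}0&A\text{ not Gorenstein},\\ 1&A\text{ Gorenstein and indefinite},\\ \left\lceil\dfrac{D^2}{24}\displaystyle\prod_{p\mid D}(1-p^{-2})\right\rceil&A\text{ Gorenstein and definite}.\end{cases}$$
*In the last case $A$ has exactly $504\,D^2\prod_{p\mid D}(1-p^{-2})$ optimal embeddings in Coxeter's order.*

Thus the count for a definite Gorenstein order depends only on its discriminant, including at the prime $2$. For maximal orders the last formula is that of [3]. Theorem (4.4) gives the corresponding mass formula over number fields.

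Theorem (3.2) gives the image and the fibers of $\alpha_V$ for an arbitrary $C$, taken together with its genus. It also covers the one fiber not made explicit in Theorem (0.3), where $A_k$ is a purely inseparable field in characteristic two.

Our main tool is the non-orthogonal Cayley–Dickson doubling of Garibaldi and Petersson [5] and Petersson [13]. We show that over a local ring an octonion algebra is such a double of *every* optimally embedded conic algebra of rank four, however degenerate.

## §1 Optimal embeddings over local rings

In this section $C$ is an octonion algebra over a ring $S$. Any two elements of $C$ generate an associative subalgebra, and the following identities hold (see [6], [14]):

(1.1)
$$\begin{gathered}\bar a(ab)=N(a)b,\qquad N(ab,c)=N(b,\bar ac)=N(a,c\bar b),\qquad (ca)(bc)=c(ab)c,\\ a(\bar bc)+b(\bar ac)=N(a,b)c=(c\bar a)b+(c\bar b)a.\end{gathered}$$

We also use four known facts.

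(F1) Over a local ring, an isometry between two direct summands of a unimodular quadratic space extends to the whole space ([11], [4]).

(F2) Over a local ring, an octonion algebra containing a unimodular vector of norm zero is split ([6, §22]).

(F3) Over a field, every element of $C$ lies in a quaternion subalgebra ([14, 1.6.4]).

(F4) Over a field, if $x,x'\in C$ are linearly independent and of norm zero, then $\{w\mid xw=x'w=0\}$ has dimension at most two ([2]; see [10, §3]).

For two elements of a conic or octonion algebra, put

(1.2) $$I(x,y)=(T(x),T(y),N(x),N(y),N(x,y)).$$

We have $x^2=T(x)x-N(x)$ and $xy+yx=T(x)y+T(y)x-N(x,y)$. So the span of $1,x,y,xy$ is a subalgebra, whose multiplication table and norm are given by universal polynomials in $I(x,y)$. In particular, if $1,x,y,xy$ is a basis of $A$, homomorphisms $A\to C$ correspond to pairs $x',y'\in C$ with $I(x',y')=I(x,y)$.

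The first lemma is close to the normal forms of Gross and Lucianovic [7].

**Lemma (1.3)** *Let $A$ be a conic algebra over a local ring $(S,\mathfrak m)$.*

*(1) If $A$ has rank three, it has a basis $1,x,y$ with $N(x)=N(y)=0$, $\bar xy=0$ and $T(x)\in\mathfrak m$. Its structure is determined by $T(x)$ and $T(y)$.*

*(2) If $A$ has rank four, it is Gorenstein if and only if it has a basis $1,x,y,xy$. This is the case if $\mathrm{Emb}(A,C)\ne\emptyset$.*

*Proof.* Take a basis $1,x,y$ in (1). After adding scalars to $x,y$, we have $\bar xy=\delta\in S$. Then $N(x)y=\delta x$, so $N(x)=\delta=0$. Also $N(y)\bar x=(\bar xy)\bar y=0$, so $N(y)=0$. Hence $\bar ab=0$, that is $ab=T(a)b$, for all $a,b\in Sx+Sy$. A change of basis of $Sx+Sy$ gives $T(x)\in\mathfrak m$.

For (2) we may assume that $S$ is a field. If $1,x,y,xy$ is a basis, let $\lambda$ be the coefficient of $xy$. The matrix of $\lambda(ab)$ has rows $(0,0,0,1)$, $(0,0,1,*)$, $(0,-1,0,*)$, $(1,*,*,*)$, so $\lambda$ is a Frobenius form.

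Suppose that there is no such basis. Then every three dimensional subspace containing $1$ is a subalgebra. By (1) it contains a non-zero element of $E=\{a\mid T(a)=N(a)=0\}$. So $E$ contains two independent elements $x,x'$.

Let $0\ne a\in E$ and $w\notin S+Sa$, and write $aw=\alpha+\beta a+\gamma w$. The relation $a(aw)=0$ gives $\gamma=\alpha=0$. So $Sa$ is a right ideal, and it is two-sided because $\bar a=-a$. It follows that $xx'=0$, hence $N(x,x')=0$, and the plane $P=Sx+Sx'$ lies in $E$.

Every line in $P$ is therefore an ideal. Any linear form vanishes on one of these lines, so $A$ is not Gorenstein. Moreover each $w\in A$ acts on $P$ from the right by a scalar, so $P$ is annihilated by a three dimensional subspace of $A$. By (F4), $A$ does not embed in $C$. □

Let $A\subset C$ be a four dimensional conic subalgebra over a field. By (1.1), the radical of $N(\ ,\ )$ on $A$ is an ideal, and so is the set $J$ of its elements of norm zero. One of the following holds.

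(a) The radical is zero, and $A$ is a quaternion algebra.

(b) $J\ne0$.

(c) The characteristic is two, and $A$ is a purely inseparable field.

Indeed, if (a) and (b) fail, the radical contains a unit and so equals $A$. Then $T=0$, $2=0$, $\bar a=a$, and $N$ is anisotropic.

**Lemma (1.4)** *Let $S$ be local and $A\subset C$ an optimally embedded conic algebra of rank four. There is $z\in C$ such that $(a,b)\mapsto a+bz$ is a bijection $A\oplus A\to C$.*

*Proof.* By Nakayama's lemma we may assume that $S$ is a field. In case (a) take $z\in A^\perp$ with $N(z)\neq0$. In case (c) take any $z\notin A$.

In case (b), Lemma (1.3) gives a Frobenius form $\lambda$. It does not vanish on the ideal $J$, so $\lambda(m)=1$ for some $m\in J$. Choose $w\in C$ with $N(a,w)=\lambda(a)$ for all $a\in A$, and put $z=w-N(w)m$. Then $N(z)=0$ and $N(a,z)=\lambda(a)$. Hence $N(az,bz)=0$ and $N(a,bz)=\lambda(\bar ba)$. So the pull-back of $N(\ ,\ )$ to $A\oplus A$ is unimodular, and the map is injective. □

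**Lemma (1.5)** *Let $S$ be any ring, and let $A\subset C$ and $z$ satisfy the conclusion of Lemma (1.4). Let $\iota:A\to C$ be a homomorphism. Suppose that $N(z')=N(z)$ and $N(\iota a,z')=N(a,z)$ for all $a\in A$. Then $\iota$ extends uniquely to an automorphism of $C$ sending $z$ to $z'$.*

*Proof.* Put $\lambda(a)=N(a,z)$. Substituting $\bar z=\lambda(1)-z$ in (1.1), we get for $a,b\in A$

(1.6)
$$\begin{aligned}z\bar a&=az+\lambda(a)-\lambda(1)a,\\ a(zb)&=z(\bar ab)+\lambda(1)ab-\lambda(a)b,\\ (az)b&=(a\bar b)z+\lambda(1)ab-\lambda(b)a,\\ (za)(bz)&=\lambda(\overline{ab})z-N(z)\overline{ab}.\end{aligned}$$

The first formula converts between $A+Az$ and $A+zA$. So (1.6) expresses every product in $A+Az$ in terms of $A$, $\lambda$ and $N(z)$. The same formulas hold for $\iota(A)$ and $z'$, so $a+bz\mapsto\iota a+(\iota b)z'$ is multiplicative. It is an isometry since $N(a+bz)=N(a)+\lambda(\bar ba)+N(b)N(z)$, and hence it is bijective. □

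**Lemma (1.7)** *Let $S$ be local and $A\subset C$ an optimally embedded conic algebra of rank two or three. There are $x\in A$ and $z\in C$ such that $1,x,z,xz$ is a basis of an optimally embedded subalgebra $A'\supset A$, and every $\iota\in\mathrm{Emb}(A,C)$ extends to an element of $\mathrm{Emb}(A',C)$.*

*Proof.* Suppose that $A=S\oplus Sx$. By (F3), the reduction of $x$ lies in a quaternion subalgebra $Q$ over the residue field. Together with one more element it generates $Q$. If $Q$ is a division algebra, any element outside the span of $1,x$ will do. If $Q$ is split, write $x=\left(\begin{smallmatrix}0&*\\1&*\end{smallmatrix}\right)$ and take $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $z$ be a lift of this element. By (F1), the set
$$Z(\iota)=\{w\in C\mid I(\iota x,w)=I(x,z)\}$$
is not empty. For $w\in Z(\iota)$, the assignment $z\mapsto w$ extends $\iota$ to $A'$. The extension is optimal because $N(\ ,\ )$ is unimodular on $A'$.

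Suppose that $A$ has rank three, and take $x,y$ as in Lemma (1.3)(1). Put $x'=\iota x$, $y'=\iota y$, and
$$Z(\iota)=\{w\in C\mid x'w=y',\ T(w)=N(w)=0\}.$$
Choose $c$ with $N(x',c)=1$. By (1.1), every $w\in C$ satisfies
$$w=x'(\bar cw)+c(\bar x'w)=\bar x'(cw)+\bar c(x'w).$$
So $y'=x'w_0$ with $w_0=\bar cy'$. Also $M=\{w\mid x'w=0\}$ equals $\bar x'C$ and is a direct summand. We have $N(M)=0$ and $M^\perp=M$, also over the residue field.

Since $x'\cdot1$ and $x'w_0$ are independent over the residue field, so are the linear forms $N(1,\cdot)$ and $N(w_0,\cdot)$ on $M$. These are the linear parts of the affine functions $T$ and $N$ on $w_0+M$. Hence $Z(\iota)$ is a non-empty coset of a submodule.

Let $w\in Z(\iota)$. Then $I(x',w)=(T(x),0,0,0,-T(y))$. Over the residue field $x'\iota(A)$ is spanned by $x'$, so $w\notin\iota(A)$ there, and $1,x',w,x'w$ are independent. We take $z$ in the set $Z$ of the inclusion, and extend $\iota$ by $z\mapsto w$. □

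**Theorem (1.8)** *Let $C$ be an octonion algebra over any local ring, and $A$ a conic algebra of rank at most four. Any two optimal embeddings of $A$ in $C$ are conjugate under $\mathrm{Aut}(C)$.*

*Proof.* Regard one embedding as an inclusion, and call the other $\iota$. Rank one is trivial, so by Lemma (1.7) we may assume that the rank is four. Take $z$ as in Lemma (1.4). By (F1), $\iota$ extends to an isometry $g$ of $C$. Apply Lemma (1.5) with $z'=gz$. □

## §2 Optimal embeddings and class sets

We return to the Dedekind domain $R$. The letter $\mathfrak p$ denotes a non-zero prime ideal, and as a subscript it denotes completion.

The *genus* of $C$ consists of the octonion $R$-algebras isomorphic to $C$ over $k$ and over every $R_\mathfrak p$. Let $\{C_i\}$ represent its isomorphism classes. For a conic algebra $A$ of rank at most four, put
$$\mathcal E(A,C)=\coprod_i\mathrm{Aut}(C_i)\backslash\mathrm{Emb}(A,C_i).$$

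If $A\subset C$ is optimal, let $H$ be the group of automorphisms fixing $A$ pointwise. Let $K_\mathfrak p\subset H_{k_\mathfrak p}$ be the stabilizer of $C_\mathfrak p$, let $K=\prod K_\mathfrak p$, and let $\widehat H$ be the restricted product of the $H_{k_\mathfrak p}$ with respect to the $K_\mathfrak p$.

**Theorem (2.1)** *(1) $\mathcal E(A,C)\neq\emptyset$ if and only if $A_\kappa$ embeds in $C_\kappa$ for $\kappa=k$ and for every $\kappa=R/\mathfrak p$. If $C_\kappa$ is split, $A_\kappa$ embeds if and only if it is admissible.*

*(2) If $A\subset C$ is optimal, then $\mathcal E(A,C)\cong H_k\backslash\widehat H/K$. The embedding corresponding to $h$ has stabilizer $H_k\cap hKh^{-1}$.*

*Proof.* Suppose that $C_\kappa$ is split, and realize it by Zorn's vector matrices $\left(\begin{smallmatrix}\alpha&u\\v&\beta\end{smallmatrix}\right)$ with norm $\alpha\beta-u\cdot v$. The elements
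$$x=\begin{pmatrix}t_1&(1,0,0)\\(-n_1,-m,0)&0\end{pmatrix},\qquad z=\begin{pmatrix}t_2&(0,1,0)\\(0,-n_2,0)&0\end{pmatrix}$$
satisfy $I(x,z)=(t_1,t_2,n_1,n_2,m)$. The third coordinate of the lower left entry of $xz$ is $\pm1$, so $1,x,z,xz$ are independent. By Lemma (1.3), the spans of $\{1,x\}$, of $\{1,x,xz\}$ with $t_2=n_1=n_2=0$, and of $\{1,x,z,xz\}$ give all admissible algebras of dimensions two, three and four. With Lemma (1.3)(2) this proves the second assertion of (1).

The condition in the first assertion is clearly necessary. Conversely, an embedding modulo $\mathfrak p$ lifts to an optimal embedding $\iota_\mathfrak p:A_\mathfrak p\to C_\mathfrak p$ by Hensel's lemma. In rank four, this is because the differential of $I$ is surjective at $(x,y)$ when $1,x,y$ are independent. In rank two we use $(T,N)$ in the same way. In rank three we lift the pair $(x,z)$ of Lemma (1.7) with invariants $(T(x),0,0,0,-T(y))$, and send $y$ to $xz$.

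Now let $\iota:A_k\to C_k$ be an embedding. It is optimal at almost all $\mathfrak p$, and at these primes we put $g_\mathfrak p=1$. At the others, $\iota=g_\mathfrak p\iota_\mathfrak p$ for an automorphism $g_\mathfrak p$ over $k_\mathfrak p$, by Theorem (1.8). The lattice with completions $g_\mathfrak pC_\mathfrak p$ is in the genus of $C$ and contains $\iota(A)$ optimally. This proves (1).

By Theorem (1.8) over $k$, each element of $\mathcal E(A,C)$ is represented by a lattice $C'\subset C_k$ with the given inclusion of $A$. This lattice is unique up to $H_k$. By Theorem (1.8) over $R_\mathfrak p$, the lattices which occur are exactly those with completions $h_\mathfrak pC_\mathfrak p$ for some $h\in\widehat H$. This proves (2). □

If $B=A_k$ is a quaternion algebra, write $C_k=B\oplus B\ell$ with $\ell\in B^\perp$. By (1.6), $a(bw)=(ba)w$ for $a,b\in B$ and $w\in B^\perp$. By Lemma (1.5), $H=B^1$, where $u\in B^1$ acts by

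(2.2) $$a+b\ell\mapsto a+(ub)\ell.$$

A different choice of $\ell$ changes this identification by a conjugation in $B^\times$.

We next show that the class set is usually trivial when $C$ is split. The method is approximation by polynomial families, in the spirit of Harder [8]. Here it is applied also to non-reductive stabilizers.

**Proposition (2.3)** *Suppose that $R=k$, that $C$ is split, and that $A\subset C$ is not a division algebra of dimension four. For every $h\in H_k$ there is $\phi\in H_{k[t]}$ with $\phi(0)=1$ and $\phi(1)=h$.*

*Proof.* The elements $h$ with this property form a subgroup $H^+$. If $A=k$, then $H_k$ is generated by the root subgroups of the split group $\mathrm G_2$, and we are done.

Suppose that $\dim A=4$. We prove at the same time the following statement.

$(*)$ *Every optimal embedding $\iota:A_{k[t]}\to C_{k[t]}$ extends to an automorphism of $C_{k[t]}$.*

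In case (b), take $\lambda,m,z$ as in the proof of Lemma (1.4). Choose $w\in C_{k[t]}$ with $N(\iota a,w)=\lambda(a)$. Lemma (1.5), applied to $z'=w-N(w)\iota m$, gives $(*)$. Taking for $\iota$ the inclusion and $w=z+t(hz-z)$, we obtain $\phi$.

Otherwise $A\cong\mathrm M_2(k)$, and $H_k=\mathrm{SL}(2)_k$ is generated by elementary matrices. The orthogonal complement of the image of $\iota$ is a right $\mathrm M_2(k[t])$-module under left multiplication, and is free of rank four over $k[t]$. By Morita equivalence it is generated by one element $z'$. Unimodularity gives $N(z')\in k^\times$. After multiplying $z'$ by an element of $A^\times$ we have $N(z')=N(\ell)$, and Lemma (1.5) gives $(*)$.

Suppose that $\dim A=2$ or $3$. Take $z$ and $A'$ as in Lemma (1.7), and let $Z$ be the variety defined there for the inclusion. In dimension two, $A$ embeds in $\mathrm M_2(k)\subset C$, so by Theorem (1.8) we may take $A'\cong\mathrm M_2(k)$. In dimension three, $A'$ contains an element $x\neq0$ of norm zero. So the case already proved applies to $A'$.

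As in the proof of Lemma (1.7), a point $\zeta\in Z(k[t])$ defines an optimal embedding of $A'_{k[t]}$. By $(*)$, $\zeta=\psi z$ with $\psi\in H_{k[t]}$. Then $\psi(1)\psi(0)^{-1}\in H^+$ moves $\zeta(0)$ to $\zeta(1)$. It therefore suffices to join $z$ and $hz$ by a chain of polynomial curves in $Z$. For then $h$ is the product of an element of $H^+$ and an element fixing $A'$, and the latter also lies in $H^+$.

In dimension three, $Z$ is an affine space. In dimension two, $Z\subset z+A^\perp$, and $A^\perp=(A^\perp\cap A')\oplus A'^\perp$ with $A'^\perp$ hyperbolic. So $Z$ has an equation
$$X_1Y_1+X_2Y_2=f(U_1,U_2),\qquad f(0,0)=0.$$
For $c\ne0$, the locus $X_1=c$ is an affine space containing $(c,0,\dots,0)$, and this point is joined to the origin by a line in $Z$. The same applies to $Y_1,X_2,Y_2$. If all four coordinates vanish, we first move $X_1$ from $0$ to $1$. □

**Theorem (2.4)** *Let $C,C'$ be octonion $R$-algebras which split over $k$, and let $\iota\in\mathrm{Emb}(A,C)$ and $\iota'\in\mathrm{Emb}(A,C')$. Unless $A_k$ is a division algebra of dimension four, there is an isomorphism $g:C\to C'$ with $g\iota=\iota'$.*

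*Proof.* By Theorem (1.8) we may assume that $C,C'$ are lattices in the same $k$-algebra and $\iota=\iota'$. We use induction on the number of primes at which the lattices differ. Let $\mathfrak p$ be one of them.

Both localizations at $\mathfrak p$ are split by (F2). By Theorem (1.8) over the localization of $R$, some $h\in H_k$ carries the first to the second. Take $\phi$ as in Proposition (2.3). Let $\Sigma\ni\mathfrak p$ be a finite set of primes outside which the coefficients of $\phi$ and $\phi^{-1}$ preserve $C$. Choose $r\in R$ close to $1$ at $\mathfrak p$ and close to $0$ at the other primes of $\Sigma$. Then $\phi(r)C$ agrees with $C'$ at $\mathfrak p$, and with $C$ at every other prime. □

Taking $A=R$, we recover the known fact that the genus of the split algebra has only one class.

## §3 The orbit space $G_R\backslash V_R$

We consider case $(n)$ for $n=1,2$. For $x=(x_1,\dots,x_n)\in V_R$, let $L_x\subset W$ be the span of the $x_j$. Let $A_x$ be the intersection of $C$ with the unital $k$-algebra generated by lifts of the $x_j$. Then $A_x$ is a conic algebra of rank at most four, optimally embedded in $C$. It is admissible by Lemma (1.3). We define
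$$\alpha_V(G_Rx)=(A_x,L_x)\in\mathfrak O_n.$$

**Lemma (3.1)** $\alpha_V^{-1}(A,L)\cong\Gamma\backslash\mathrm{Emb}(A,C)/\mathrm{Aut}(A,L)$.

*Proof.* A submodule of $W$ is projective. So two surjections from $R^n$ onto it split, and their kernels are isomorphic, having the same rank and determinant. Hence $x\mapsto L_x$ identifies $\mathrm{GL}(n)_R\backslash V_R$ with the set of submodules of $W$ generated by $n$ elements.

If $\iota\in\mathrm{Emb}(A,C)$ and $L_x=\iota(L)$, then $A_x=\iota(A)$ by optimality. Thus the submodules lying over $(A,L)$ are the $\iota(L)$. Two embeddings give the same submodule if and only if they differ by an element of $\mathrm{Aut}(A,L)$. □

Let $V_i$ be the space attached to the algebra $C_i$ in the genus of $C$.

**Theorem (3.2)** *(1) For any $C$, the set $\coprod_i\alpha_{V_i}^{-1}(A,L)$ is non-empty if and only if $A_\kappa$ embeds in $C_\kappa$ for $\kappa=k$ and every $\kappa=R/\mathfrak p$. It is then the quotient of $H_k\backslash\widehat H/K$ by $\mathrm{Aut}(A,L)$, where $H,K$ are attached to any one optimal embedding of $A$ in some $C_i$.*

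*(2) If $C$ is split, $\alpha_V$ is surjective, and $\alpha_V^{-1}(A,L)$ is a single orbit unless $A_k$ is a division algebra of dimension four.*

*Proof.* Part (1) follows from Lemma (3.1) and Theorem (2.1). If $C$ is split, its genus has one class and every $C_\kappa$ is split. So $\alpha_V$ is surjective by Theorem (2.1)(1). The last assertion follows from Theorem (2.4). □

In case (1) the algebra $A$ has rank at most two, so Theorem (0.3)(1) follows. For example, the non-zero orbits over $\mathbb Z$ in the split case correspond to pairs $(D,f)$. Here $D\equiv0,1\pmod 4$ is the discriminant of $A$, possibly zero, and $f\geq1$ is the index of $L$ in $A/\mathbb Z$.

To compare with [16], let $R=k$ have characteristic different from two and let $C$ be split. Then $\alpha_V$ is bijective in both cases. In case (1) the semi-stable orbits correspond to quadratic étale algebras. In case (2) they correspond to non-degenerate binary quadratic spaces $L$, with $A$ the Clifford algebra of $L$. The spaces with a given discriminant algebra $k'$ are the forms $s\,\mathrm N_{k'/k}$ with $s\in k^\times/\mathrm N_{k'/k}(k'^\times)$. This is the parametrization of [16, Theorem (0.3)]. The involution $s\mapsto s^{-1}$ appearing there is trivial, since $s^2$ is a norm.

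## §4 The fiber structure of $\alpha_V$

A four dimensional division algebra $A_k$ is of type (a) or (c) of §1. In type (c) we have $A_k^\perp=A_k$. Lemma (1.5) then identifies the group $H$ of Theorem (3.2) with the additive group $\{m\in A_k\mid N(m)=N(m,z)\}$, acting by $z\mapsto z+m$.

From now on, $A$ is a Gorenstein order in a quaternion algebra $B$, and $A^\#$ is its dual for $N(\ ,\ )$. A Frobenius form on $A_\mathfrak p$ can be written as $\lambda=N(\xi_\mathfrak p,\cdot)$ with $\xi_\mathfrak p\in B_\mathfrak p$. Since $\lambda(\bar ba)=N(b\xi_\mathfrak p,a)$ and $\lambda(a\bar b)=N(\xi_\mathfrak pb,a)$, we have
$$A_\mathfrak p^\#=A_\mathfrak p\xi_\mathfrak p=\xi_\mathfrak pA_\mathfrak p.$$
So $\xi_\mathfrak p$ is invertible, it normalizes $A_\mathfrak p$, and $\xi_\mathfrak p^{-1}\in A_\mathfrak p$. The reduced discriminant $\mathfrak d$ of $A$ is generated at $\mathfrak p$ by $N(\xi_\mathfrak p)^{-1}$. We take $\xi_\mathfrak p=1$ if $\mathfrak p\nmid\mathfrak d$, and put $\xi=(\xi_\mathfrak p)$. The group $U$ of Theorem (0.3) is the product of the groups

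(4.1) $$U_\mathfrak p=B_\mathfrak p^1\cap(1+A_\mathfrak p\xi_\mathfrak p^{-1}).$$

Form the split octonion algebra $B\oplus B\ell$ with $N(\ell)=-1$. For $\beta\in\widehat B^1$, let $C(\beta)$ be the lattice with completions
$$C(\beta)_\mathfrak p=A_\mathfrak p+A_\mathfrak p\bigl(\xi_\mathfrak p+(\beta_\mathfrak p\xi_\mathfrak p)\ell\bigr).$$

**Theorem (4.2)** *Suppose that $C$ is split. Then $C(\beta)\cong C$, and $\beta\mapsto(A\subset C(\beta))$ induces a bijection*
$$B^1\backslash\widehat B^1/U\cong\Gamma\backslash\mathrm{Emb}(A,C).$$
*The stabilizer of the embedding is $B^1\cap\beta U\beta^{-1}$. The automorphism $a\mapsto sas^{-1}$ of $A$, where $s\in B^\times$, acts by*
$$\beta\mapsto s\beta s^{-1}\,\epsilon\xi\epsilon^{-1}\xi^{-1},\qquad \epsilon=s\xi s^{-1}\xi^{-1}.$$

*Proof.* We work at one prime and drop the subscript. The element $z=\xi+(\beta\xi)\ell$ has norm zero, and $N(z,\cdot)$ restricts to the Frobenius form $\lambda$ on $A$. By (1.6), $A+Az$ is closed under multiplication. Its norm form is integral and unimodular, as in Lemma (1.4). So $C(\beta)$ is an octonion algebra containing $A$ optimally. Globally it is split, by Theorem (2.4) applied to the subalgebra $R$.

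Under (2.2) we have $C(\beta)=\beta C(1)$. An inclusion between unimodular lattices is an equality. So $C(u)=C(1)$ if and only if
$$\xi+(u\xi)\ell=a+b(\xi+\xi\ell)=a+b\xi+(\xi b)\ell$$
for some $a,b\in A$. This means that $b=\xi^{-1}u\xi$ lies in $1+A\xi^{-1}$, which is equivalent to $u\in U$. Hence $K=U$, and Theorem (2.1)(2) gives the bijection and the stabilizers.

Conjugation by $s$ extends to the automorphism $a+b\ell\mapsto sas^{-1}+(sbs^{-1})\ell$. Since it preserves $A^\#$, we have $s\xi s^{-1}=\epsilon\xi$ with $\epsilon\in A^\times$. The image of $C(\beta)$ contains $A$ and
$$\epsilon^{-1}\bigl(\epsilon\xi+(s\beta s^{-1}\epsilon\xi)\ell\bigr)=\xi+(s\beta s^{-1}\epsilon\xi\epsilon^{-1})\ell.$$
So it equals $C(s\beta s^{-1}\epsilon\xi\epsilon^{-1}\xi^{-1})$. □

Every automorphism of $A$ is such a conjugation. Together with §3, this completes the proof of Theorem (0.3).

For the rest of the paper, $R$ is the ring of integers of a number field $k$ of degree $d$. Write $q=q_\mathfrak p=\#R/\mathfrak p$. Normalize additive Haar measures so that $\mathrm{vol}(R_\mathfrak p)=1$ and $\mathrm{vol}(M)\,\mathrm{vol}(M^\#)=1$ for lattices $M\subset B_\mathfrak p$. Let $\mu_\mathfrak p$ be the Haar measure on $B_\mathfrak p^1$ determined by $db/|N(b)|^2$ on $B_\mathfrak p^\times$ and $dt/|t|$ on $k_\mathfrak p^\times$. It is invariant under conjugation by $B_\mathfrak p^\times$, and for a compact open subgroup $P\subset B_\mathfrak p^\times$ we have
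$$\mu_\mathfrak p(P\cap B_\mathfrak p^1)=\mathrm{vol}(P)/\mathrm{vol}(N(P)).$$
The norm one group of a maximal order has measure $1-q^{-2}$ if $B_\mathfrak p$ is split, and $(1-q^{-2})/(q-1)$ otherwise.

**Lemma (4.3)** *If $e=\mathrm{ord}_\mathfrak p\mathfrak d\geq1$, then $\mu_\mathfrak p(U_\mathfrak p)=q^{-2e}$.*

*Proof.* We drop the subscript. For $a\in A$,
$$N(1+a\xi^{-1})=1+\frac{\lambda(a)+N(a)}{N(\xi)}\in1+\mathfrak p^e.$$
Since $A\xi^{-1}$ is a two-sided ideal of $A$, the set $P=1+A\xi^{-1}$ is a compact open subgroup of $A^\times$. We have $[A^\#:A]=[A:A\xi^{-1}]=q^{2e}$, so $\mathrm{vol}(P)=q^{-3e}$.

The algebra $A/\mathfrak pA$ is of type (b), because $e\ge1$ and the residue field is perfect. So there is $m\in A$ such that $\lambda(m)$ is a unit and $N(m)\in\mathfrak p$. By Hensel's lemma, $r\mapsto r\lambda(m)+r^2N(m)$ maps $R_\mathfrak p$ onto itself. Hence $N(P)=1+\mathfrak p^e$, which has volume $q^{-e}$. □

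**Theorem (4.4)** *Let $C$ be any octonion algebra over $R$ such that $B$ embeds in $C_k$.*

*(1) If $B$ is not totally definite, $\mathcal E(A,C)$ has exactly one element.*

*(2) If $B$ is totally definite, then*
$$\sum_{\iota\in\mathcal E(A,C)}\frac1{\#\mathrm{Stab}(\iota)}=\frac{|\zeta_k(-1)|}{2^d}\,(\#R/\mathfrak d)^2\prod_{\mathfrak p\mid\mathfrak d}(1-q_\mathfrak p^{-2}).$$
*Every element $u\in B^1$ of a stabilizer satisfies $T(u)\equiv2\pmod{\mathfrak d}$. If $\#R/\mathfrak d>4^d$, all the stabilizers are trivial, and the right hand side equals $\#\mathcal E(A,C)$.*

*Proof.* The residue fields are finite, so every $C_\mathfrak p$ is split. By Theorem (2.1)(1) we may replace $C$ within its genus and assume that $A\subset C$ is optimal. By Theorem (1.8), there is an isomorphism $C_\mathfrak p\cong C(1)_\mathfrak p$ fixing $A_\mathfrak p$. By the remark after (2.2), $K_\mathfrak p$ is therefore a $B_\mathfrak p^\times$-conjugate of $U_\mathfrak p$.

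If $B$ is not totally definite, $B^1$ is dense in $\widehat B^1$ by strong approximation ([15, Chapter 28]). This proves (1).

Suppose that $B$ is totally definite. By Theorem (2.1)(2), the left hand side is the mass
$$\sum_{h\in B^1\backslash\widehat B^1/K}\#(B^1\cap hKh^{-1})^{-1},$$
which is inversely proportional to the volume of $K$. For the adelic norm one group of a maximal order, the mass is $2^{-d}|\zeta_k(-1)|\prod(q_\mathfrak p-1)$, the product being over the primes ramified in $B$. This is Eichler's mass formula in the form that the Tamagawa number of $B^1$ is one ([15, Chapters 26, 29]). So the mass of $K$ is
$$2^{-d}|\zeta_k(-1)|\prod_\mathfrak p\frac{1-q_\mathfrak p^{-2}}{\mu_\mathfrak p(U_\mathfrak p)}.$$
The factors for $\mathfrak p\nmid\mathfrak d$ equal $1$, and Lemma (4.3) gives the others.

An element $u$ of a stabilizer is conjugate to an element of $U_\mathfrak p$ at every $\mathfrak p$. By (4.1), $2-T(u)=N(u-1)\in\mathfrak d$. If $u\ne1$, all real conjugates of this number lie in $(0,4]$, so $\#R/\mathfrak d\le4^d$. □

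*Proof of Theorem (0.4).* The first two cases follow from Lemma (1.3) and Theorem (4.4)(1). Let $A$ be Gorenstein and definite, so that $D\geq2$.

Coxeter's order is the only non-split octonion algebra over $\mathbb Z$, and it has $12096$ automorphisms ([1], [3]). Its rational algebra is the unique definite octonion algebra over $\mathbb Q$, which contains $B$ by doubling. So for both choices of $C$ the genus has one class and Theorem (4.4) applies. Since $\zeta(-1)=-1/12$, the mass is
$$\frac{D^2}{24}\prod_{p\mid D}(1-p^{-2}).$$
Multiplying by $12096$ gives the last assertion. If $D\ge5$, the mass is the number of orbits.

For $D=2,3,4$ the mass is $\frac18,\frac13,\frac12$ respectively. A finite subgroup of $B^1$ has order dividing $24$ ([15, §11.5]). The congruence $T(u)\equiv2\pmod D$ allows only elements of order $1,2,4$ if $D=2$, only elements of order $1,3$ if $D=3$, and only $\pm1$ if $D=4$. So a stabilizer has order at most $8,3,2$ respectively, and there is exactly one orbit in each case. □

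An embedding $\iota:A_0\to C$ of a quaternion order is optimal on exactly one order containing $A_0$, namely the inverse image of $C$ in $A_0\otimes\mathbb Q$. This gives the following corollary.

**Corollary (4.5)** *Let $A_0$ be any order in a quaternion algebra over $\mathbb Q$. Let $A$ run through the Gorenstein orders containing $A_0$, let $D_A$ be the reduced discriminant, and put $j(A)=D_A^2\prod_{p\mid D_A}(1-p^{-2})$.*

*(1) The number of $\Gamma$-orbits of embeddings of $A_0$ in the split octonion algebra over $\mathbb Z$ is $\sum_A1$ if $A_0$ is indefinite, and $\sum_A\lceil j(A)/24\rceil$ if $A_0$ is definite.*

*(2) If $A_0$ is definite, it has $504\sum_Aj(A)$ embeddings in Coxeter's order.*

When $A_0$ has two generators, the total in (2) counts pairs of vectors in the lattice $\mathrm E_8$, which gives an independent check.

The embeddings of the Lipschitz order correspond to ordered pairs of orthogonal roots of $\mathrm E_7$. There are $126\cdot60=504(12+3)$ of them, and the two terms come from the Lipschitz and Hurwitz orders.

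Let $\omega$ be a primitive cube root of unity. The order $\mathbb Z[\omega]+\mathbb Z[\omega]y$, with $y\omega=\bar\omega y$ and $y^2=-2$, has reduced discriminant $6$ and lies in two maximal orders of discriminant $2$. There are $56$ choices for the image of $\omega$, and then $270$ choices in $\mathrm E_6$ for the image of $y$. This agrees with $56\cdot270=504(24+3+3)$.
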